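\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs,array}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\avgcost}{\overline{cost}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\EX}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\RR^d}
\newcommand{\Xspace}{\mathcal{X}}

\title{Stable coresets: One cut at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniform sampling summarizes a dataset without reading it.
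Carmel and Krauthgamer (ICLR 2026) proved that $O(\epsilon^{-2}\log d)$ uniform samples form a \emph{stable coreset} for $1$-median in $\ell_1^d$, meaning that they approximately preserve the outcome of every comparison between two centers.
They later removed the factor $\log d$ by passing to $1$-mean in Hilbert space.
We give a simpler proof, which fits on a page and shows that $10\epsilon^{-2}$ samples suffice, with the original error parameters and success probability.
It examines each axis-parallel cut separately, and uses the variance of a binomial, one application of Markov's inequality, and two applications of $2z\le\lambda+z^2/\lambda$.
It needs no VC dimension, no metric embedding, no union bound, and no reference to an optimal center.
\end{abstract}

\section{Introduction}

Clustering a large dataset often starts by replacing it with a small summary, called a coreset, on which the expensive computation is then performed.
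The cheapest summary is a uniform sample.
Such a sample cannot be expected to preserve the clustering cost, even with one center, because most of the cost may come from a distant point that the sample misses.

Choosing a center, however, only requires comparing candidates, and a distant point penalizes all reasonable candidates almost equally.
Carmel and Krauthgamer~\cite{CK26a} captured this in the notion of a stable coreset, and proved that uniform sampling produces one for $1$-median in $\ell_1^d$.
Since the guarantee covers all pairs of centers, it survives any later restriction on the center, for example to rankings that meet a fairness requirement.
How little is needed to prove this theorem?
We show that it comes down to a calculation about a biased coin.

\subsection{Problem setup and definitions}

A $1$-median instance is a finite nonempty set $P$ in a metric space $(\Xspace,\dist)$.
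For a center $x\in\Xspace$ and a finite nonempty multiset $A$ of points, let
\[
  \avgcost(x,A) := \frac{1}{|A|}\sum_{a\in A}\dist(x,a).
\]
We write $\ell_1^d$ for $\Rd$ with $\dist(x,y)=\sum_{i=1}^d \lvert x[i]-y[i]\rvert$.
The next definition is unchanged if the averages are replaced by sums.

\begin{definition}[Stable Coreset~\cite{CK26a}]
A multiset $Q$ of points from $P$ is called a \emph{stable $(\epsilon,\eta)$-coreset} of $P$ when all $x,y\in\Xspace$ satisfy
\[
  \avgcost(x,Q)\le(1+\epsilon)\avgcost(y,Q)
  \quad\Longrightarrow\quad
  \avgcost(x,P)\le(1+\eta)\avgcost(y,P).
\]
\end{definition}

A \emph{uniform sample of size $m$} consists of $m$ uniform draws from $P$.
Our proof works both with and without replacement.
(In the latter case we assume $m\le|P|$, as otherwise one simply takes $Q=P$.)

\subsection{Our contribution}

We give a short and self-contained proof of the following statement.

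\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\epsilon\in(0,\frac15)$ and let $m\ge10\epsilon^{-2}$ be an integer.
For every $1$-median instance $P$ in $\ell_1^d$, with probability at least $4/5$, a uniform sample $Q$ of size $m$ is a stable $(\epsilon/6,4\epsilon)$-coreset of $P$.
\end{restatable}

This contains the main theorem of~\cite[Theorem~1.4]{CK26a}, which has the same conclusion for a sample of size $O(\epsilon^{-2}\log d)$.
That the dimension can be removed is already known from later work of the same authors~\cite[Corollary~1.2]{CK26b}, so our contribution is the proof.

The argument of~\cite{CK26b} is the simplest earlier one that we know.
It embeds $\ell_1^d$ into a Hilbert space with squared distances, decomposes the costs around the two centroids, and bounds the distance between these centroids.
From this it derives a property called \emph{relative cost-difference approximation} (RCDA).
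It then invokes the framework theorem of~\cite[Theorem~3.1]{CK26a}, which has its own proof and requires a second random event, namely that the sample does not greatly overestimate the cost of an optimal center.

Our proof keeps a variance calculation and replaces the rest by two inequalities between numbers in $[0,1]$, each proved in two lines.
In particular, the second event is not needed, because the bound it is meant to supply follows deterministically from the first.
Table~\ref{table:comparison} compares the three proofs.

\begin{table}[t]
\centering
\footnotesize
\caption{Ingredients of the proofs for $1$-median in $\ell_1^d$, at constant success probability.}
\label{table:comparison}
\begin{tabular}{l*{3}{>{\raggedright\arraybackslash}p{3.7cm}}}
\toprule
 & \cite{CK26a} & \cite{CK26b} & This paper\\
\midrule
Sample size & $O(\epsilon^{-2}\log d)$ & $O(\epsilon^{-2})$ & $10\epsilon^{-2}$\\
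Geometry & VC-dimension bound, partition into intervals & Hilbert embedding, centroid identity & distance as an integral over cuts\\
Sampling estimate & uniform convergence~\cite{LLS01} & variance of a vector mean & variance of a binomial\\
Random events & two & two & one\\
RCDA framework & used & used & not used\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}

An axis-parallel cut splits $\Rd$ into two sides.
The cost of a center is the integral, over all cuts, of the fraction of the data lying on the opposite side.
For a single cut, sampling amounts to tossing a coin $m$ times, and the error $\Delta$ in the estimated fraction is the same for both sides.
Hence one random variable, $W=\int\Delta^2$, measures the quality of the sample for all centers at once.
The variance of a binomial shows that $\EX[W]$ is at most $1/m$ times the cost of any center.

Two deterministic observations finish the proof.
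First, a cut affects the \emph{difference} between the costs of two centers only if it separates them, and then its error $2\Delta$ is at most $\gamma+\Delta^2/\gamma$.
Second, since the definition of stability allows a slack proportional to the cost on $Q$, we must bound that cost as well.
The danger comes from cuts that isolate a rare outlier which the sample happens to hit.
But a nonzero fraction of the sample is at least $1/m$, so the overestimate at such a cut is paid for by $m\Delta^2$.
Thus $W$ controls this quantity too.

\subsection{Related work}

Indyk~\cite{Indyk99} used a uniform sample to compare the $1$-median costs of two given centers.
Stable coresets were defined in~\cite{CK26a}, which also surveys the literature on weak and strong coresets.
For $\ell_2^d$, Carmel, Krauthgamer and Petruschka~\cite{CKP26} obtained sample size $O(\epsilon^{-2}\log\frac1\epsilon)$ by iterative size reduction.
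The bound $O(\epsilon^{-2})$ of~\cite{CK26b} holds for $1$-mean in Hilbert space, and thereby for $1$-median in $\ell_p^d$ for all $p\in[1,2]$.
We do not address $1$-mean.

Several of our ingredients come from earlier work.
Writing $\ell_1$ distances in terms of cuts is classical~\cite{DL97}, and the threshold cuts that we use also appear in~\cite{CK26a}.
The variable $W$ is the Cram\'er distance between the distribution functions of $P$ and $Q$, summed over the coordinates (see~\cite{SR13}).
Under the embedding of $\ell_1^d$ that maps a point to its indicator function on the cuts, $W$ is also the squared distance between centroids that is studied in~\cite{CK26b}.
Accordingly, Lemma~\ref{lemma:variance} is a scalar form of the variance bound used there, which goes back to Inaba, Katoh and Imai~\cite{IKI94}.
Inequality~\eqref{eq:difference} is the one-cut counterpart of the Cauchy--Schwarz and Young step of~\cite{CK26b}, and comparing two centers directly, as in our final calculation, was done in~\cite{CKP26}.
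What we add is inequality~\eqref{eq:cost}, and the observation that with it the entire argument can be carried out on a single cut.

\section{Preliminaries}\label{section:preliminaries}

A \emph{cut} is a pair $h=(i,r)\in[d]\times\RR$.
Its two sides are $\{z:z[i]\le r\}$ and $\{z:z[i]>r\}$, and it \emph{separates} two points if they lie on different sides.
For a function $\phi$ on cuts, we abbreviate $\int\phi:=\sum_{i=1}^d\int_{\RR}\phi(i,r)\,dr$.

Given a finite nonempty multiset $A$ and a center $x$, let $A_x(h)$ be the fraction of the points of $A$ that $h$ separates from $x$.
Since a cut has only two sides,
\begin{equation}\label{eq:sides}
  A_y(h)=
  \begin{cases}
    1-A_x(h) & \text{if $h$ separates $x$ and $y$,}\\
    A_x(h) & \text{otherwise.}
  \end{cases}
\end{equation}

\begin{fact}\label{fact:cuts}
For every $x\in\Rd$, we have $\avgcost(x,A)=\int A_x$.
\end{fact}

\begin{proof}
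The values $r$ for which $(i,r)$ separates $x$ from a point $a$ form an interval of length $\lvert x[i]-a[i]\rvert$.
Sum over $i\in[d]$ and average over $a\in A$.
\end{proof}

\section{Stable coresets in \texorpdfstring{$\ell_1$}{l1} through cuts}\label{section:stable}

This section contains the entire proof of our main statement, which we recall.

\mainthm*

Define the sampling error at a cut, and the total squared error, by
\[
  \Delta(h):=\lvert P_x(h)-Q_x(h)\rvert,
  \qquad
  W:=\int\Delta^2 .
\]
By~\eqref{eq:sides}, neither depends on the choice of the center $x$.
Randomness enters only in the first of the two lemmas below.

\begin{lemma}\label{lemma:variance}
For every $y\in\Rd$, we have $\EX[W]\le\frac1m\avgcost(y,P)$.
\end{lemma}

\begin{proof}
Fix a cut $h$ and let $p=P_y(h)$.
The count $mQ_y(h)$ is binomial (or hypergeometric, without replacement), with mean $mp$ and variance at most $mp(1-p)\le mp$.
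Hence $\EX[\Delta(h)^2]\le P_y(h)/m$.
Now integrate over $h$ and use Fact~\ref{fact:cuts}.
\end{proof}

\begin{lemma}\label{lemma:onecut}
For every sample $Q$ of size $m$, all $x,y\in\Rd$ and all $\gamma>0$, the following hold at every cut:
\begin{align}
  (P_x-P_y)-(Q_x-Q_y) &\le \gamma(P_x+P_y)+\Delta^2/\gamma, \label{eq:difference}\\
  Q_y &\le 2P_y+m\Delta^2. \label{eq:cost}
\end{align}
\end{lemma}

\begin{proof}
Both parts use the inequality $2\Delta\le\lambda+\Delta^2/\lambda$, valid for every $\lambda>0$.

By~\eqref{eq:sides}, the left-hand side of~\eqref{eq:difference} is zero unless the cut separates $x$ and $y$.
If it does, then $P_x+P_y=Q_x+Q_y=1$, and the left-hand side equals $2(P_x-Q_x)\le2\Delta\le\gamma+\Delta^2/\gamma$.

Inequality~\eqref{eq:cost} is trivial if $Q_y=0$.
Otherwise $Q_y\ge1/m$, and therefore
$2(Q_y-P_y)\le2\Delta\le1/m+m\Delta^2\le Q_y+m\Delta^2$, which rearranges to~\eqref{eq:cost}.
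\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Markov's inequality, $W\le5\EX[W]$ with probability at least $4/5$.
Assume this event, and let $x,y\in\Rd$ be any two centers with $\avgcost(x,Q)\le(1+\frac\epsilon6)\avgcost(y,Q)$.
Lemma~\ref{lemma:variance} gives $mW\le5\avgcost(y,P)$.
Integrating~\eqref{eq:cost} using Fact~\ref{fact:cuts}, we get
\[
  \avgcost(y,Q)\le2\avgcost(y,P)+mW\le7\avgcost(y,P).
\]
Integrating~\eqref{eq:difference} with $\gamma=\epsilon/2$, we then get
\begin{align}
  (1-\tfrac\epsilon2)\avgcost(x,P)
  &\le(1+\tfrac\epsilon2)\avgcost(y,P)+\big[\avgcost(x,Q)-\avgcost(y,Q)\big]+\tfrac{2}{\epsilon}W \label{eq:integrated}\\
  &\le\big(1+\tfrac\epsilon2+\tfrac{7\epsilon}6+\tfrac{10}{\epsilon m}\big)\avgcost(y,P)
  \ \le\ (1+3\epsilon)\avgcost(y,P), \nonumber
\end{align}
where the last step uses $m\ge10\epsilon^{-2}$.
Since $\epsilon<\frac15$, we have $1+3\epsilon\le(1-\frac\epsilon2)(1+4\epsilon)$, and thus $\avgcost(x,P)\le(1+4\epsilon)\avgcost(y,P)$.
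\end{proof}

\section{Applications}\label{section:applications}

The same proof handles other metrics and other failure probabilities.
Up to constants, the bounds in this section were already obtained in~\cite{CK26b}.
The routine verifications are in Appendix~\ref{app:applications}.

\paragraph{Metrics given by cuts.}
A \emph{cut representation} of $(\Xspace,\dist)$ is a measure space whose elements, again called cuts, each split $\Xspace$ into two sides, such that for all $x,y\in\Xspace$ the set of cuts separating $x$ and $y$ is measurable and has measure $\dist(x,y)$.

\begin{proposition}\label{prop:general}
Suppose $(\Xspace,\dist)$ has a cut representation, and let $\epsilon\in(0,\frac15)$ and $\delta\in(0,\frac12]$.
For every $1$-median instance $P\subseteq\Xspace$, with probability at least $1-\delta$, a uniform sample of size $m\ge4\epsilon^{-2}\delta^{-1}$ is a stable $(\delta\epsilon,4\epsilon)$-coreset of $P$.
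\end{proposition}

\paragraph{Rankings, sets and Euclidean space.}
Besides $\ell_1^d$, the main metrics considered in~\cite{CK26a} have well-known exact cut representations, so no distortion has to be accounted for.

\begin{corollary}\label{cor:examples}
The conclusion of Proposition~\ref{prop:general} holds for the Kendall-tau metric on permutations of $[d]$, for the Jaccard metric on subsets of $[d]$, and for $\ell_2^d$.
\end{corollary}

\appendix

\section{Proofs omitted from Section~\ref{section:applications}}\label{app:applications}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $\int$ denote integration over the given measure space.
Then~\eqref{eq:sides} and Fact~\ref{fact:cuts} still hold.
Lemmas~\ref{lemma:variance} and~\ref{lemma:onecut} and inequality~\eqref{eq:integrated} use nothing else about the metric, so they hold as well.

With probability at least $1-\delta$ we have $W\le\EX[W]/\delta$, and then $mW\le\avgcost(y,P)/\delta$ for all $y\in\Xspace$.
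In this event, integrating~\eqref{eq:cost} gives
\[
  \avgcost(y,Q)\le(2+\tfrac1\delta)\avgcost(y,P)\le\tfrac2\delta\avgcost(y,P).
\]
If $\avgcost(x,Q)\le(1+\delta\epsilon)\avgcost(y,Q)$, then~\eqref{eq:integrated} yields
\[
  (1-\tfrac\epsilon2)\avgcost(x,P)
  \le\big(1+\tfrac\epsilon2+2\epsilon+\tfrac{2}{\epsilon\delta m}\big)\avgcost(y,P)
  \le(1+3\epsilon)\avgcost(y,P),
\]
and we conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
We exhibit a cut representation for each metric.

For Kendall-tau, take a cut of measure $1$ for each pair $i<j$, which splits the permutations $\sigma$ according to whether $\sigma(i)<\sigma(j)$.
The distance is by definition the number of separating cuts.

For Jaccard, we use min-wise hashing~\cite{BCFM98}.
For a permutation $\pi$ of $[d]$ and $S\subseteq[d]$, let $g_\pi(S):=\min\pi(S)$, with $g_\pi(\emptyset):=0$.
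If $\pi$ is uniform and $S\cup T\ne\emptyset$, then $g_\pi(S)=g_\pi(T)$ exactly when the element of $S\cup T$ that minimizes $\pi$ lies in $S\cap T$.
Hence $\Pr[g_\pi(S)\ne g_\pi(T)]=1-|S\cap T|/|S\cup T|$, which is the Jaccard distance.
For each $\pi$ and each $j\in\{0,\ldots,d\}$, take a cut of measure $1/(2\cdot d!)$ that splits the sets according to whether $g_\pi(S)=j$.
For a given $\pi$, two of these cuts separate $S$ and $T$ if $g_\pi(S)\ne g_\pi(T)$, and none does otherwise.

For $\ell_2^d$, take the cuts $(u,r)\in\Rd\times\RR$ that split the points $z$ according to whether $\langle u,z\rangle\le r$.
Give them the product of the standard Gaussian measure on $u$ and $\sqrt{\pi/2}$ times the Lebesgue measure on $r$.
The cuts separating $x$ and $y$ then have measure $\sqrt{\pi/2}\,\EX\lvert\langle u,x-y\rangle\rvert=\lVert x-y\rVert_2$.
\end{proof}

\end{document}
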